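\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\Le}{\mathscr L_\epsilon}
\newcommand{\Mo}{\mathcal M_0}
\newcommand{\D}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\V}{\mathscr V}
\newcommand{\N}{\mathscr N}
\newcommand{\St}{\mathscr S}
\newcommand{\W}{\mathscr W}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\HH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

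\begin{document}

\title[Metastability by flux balance]{Metastability and time scales for
parabolic equations with drift: a proof by flux balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Le=b\cdot\nabla+\e\Delta$ generate a diffusion on $\R^d$, not necessarily
reversible, whose invariant density is proportional to $e^{-U/\e}$ for a Morse
function $U$. Landim, Lee and Seo found the limit as $\e\to0$ of the solution of
$\partial_tu_\e=\Le u_\e$ at each critical time scale, between these scales, and
after the last one. We give a short, self-contained proof of their theorem under
the same hypotheses.

The proof rests on one balance law, valid for every connected component of a
sublevel set of $U$ and uniformly over all large times. It says that the Gibbs
average of $u_\e$ on the component changes at a rate given by a sum over the
saddles on its boundary. The hierarchy of limiting Markov chains then follows from
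the maximum principle on a finite graph.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the behavior as $\e\to0$ of the bounded solution of
\begin{equation}\label{pde}
\partial_tu_\e=\Le u_\e,\qquad u_\e(0,\cdot)=u_0,\qquad\text{where}\quad
\Le=b\cdot\nabla+\e\Delta
\end{equation}
and $u_0\colon\R^d\to\R$ is bounded and continuous. The drift has the form
\begin{equation}\label{drift}
b=-(\nabla U+\ell),\qquad \nabla\cdot\ell=0,\qquad \ell\cdot\nabla U=0,
\end{equation}
so that the diffusion generated by $\Le$ preserves the measure $e^{-U/\e}dx$.

\subsection{Multi-scale structure of the solution}

Write $\alpha_\e\prec\beta_\e$ if $\alpha_\e/\beta_\e\to0$. When $U$ has several
local minima, $u_\e$ evolves on finitely many exponential time scales
$\theta^{(1)}_\e\prec\dots\prec\theta^{(\fq)}_\e$. Landim, Lee and Seo
\cite{LLS1,LLS2} proved that on the $p$-th scale it follows the semigroup of an
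explicit Markov chain, whose states are sets of local minima. They also identified
its limit between the scales. They made no genericity assumption on the critical
values of $U$. Their result is restated below as Theorem \ref{main}, and our
purpose is to prove it more simply.

\subsection{Flux approach to metastability}

Call a connected component $W$ of a sublevel set $\{U<H\}$ a well. Let $D(W)$ be its
depth, and let $f_\e(t)$ be the vector of values of $u_\e(t,\cdot)$ at the local
minima. Testing \eqref{pde} against a smoothed indicator of $W$ gives
\begin{equation}\label{intro}
e^{D(W)/\e}\,\frac{d}{dt}\big(\text{Gibbs average of $u_\e(t,\cdot)$ on $W$}\big)
=c_W\,J_Wf_\e(t)+o(1).
\end{equation}
Here $c_W>0$, and $J_Wf$ is a weighted sum of the differences of $f$ across the
saddles that lead out of $W$. The error is uniform over $t\ge\e^{-2}$, so no time
scale has to be chosen in advance.

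On the scale $e^{h/\e}$, the law \eqref{intro} has three consequences. Wells of
depth less than $h$ impose the linear constraints $J_Wf=0$. Averages on wells of
depth greater than $h$ do not move. Averages on wells of depth $h$ solve a linear
ordinary differential equation. Once that equation has relaxed, the wells of depth
$h$ impose their constraints too, and we pass to the next scale.

\subsection{Related works}

The exponential orders of the time scales belong to Freidlin--Wentzell theory
\cite{FW}; see \cite{FK,IS} for parabolic equations. For gradient drifts, limiting
jump processes go back to Sugiura \cite{Sug}. Sharp transition times were obtained
in \cite{BEGK,LMaS,LS1}, and the motion among the global minima in \cite{RS,LS2}.
The spectral approach \cite{Mic,LM,BLM} gives sharp asymptotics of the small
eigenvalues and descriptions of the semigroup in $L^2$, under stronger assumptions
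on the coefficients.

The only proof of Theorem \ref{main} that we know is that of \cite{LLS1,LLS2}. At
each scale it analyzes a resolvent equation, deduces the convergence of a trace
process from \cite{LMS}, and then recovers the one-time distributions and the
hitting estimates needed for the next scale. The hierarchy has since been used to
expand large deviation functionals \cite{LLM,KS}.

Several of our ingredients are borrowed. Balancing the population of a well against
the flux at its saddles is Kramers' idea \cite{Kra}. Evans and Tabrizian \cite{ET}
and Seo and Tabrizian \cite{ST} passed to the limit by testing the parabolic equation
itself, in the reversible case and on one scale. Their method and the test function
computation of \cite{LLS1,LLS2} are the closest precedents of \eqref{intro}. The
error-function profile at a saddle, and the linear algebra behind it, appear in
\cite{BEGK,LMaS,LM,LS1}. Its probabilistic meaning comes from the exit problem near
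a hyperbolic point \cite{Kif,Bak}. Flatness near a minimum is the leveling property
of \cite{Day}. Correcting a Lyapunov function near unstable critical points is a
device of \cite{MS}. The facts on sublevel sets in the appendix are standard
\cite{HKN}.

\subsection{Novelty of the article}

The theorem and the tree structure are due to Landim, Lee and Seo. Our contribution
is the proof, which differs from theirs in three ways.
\begin{enumerate}
\item The diffusion is analyzed once, for all scales together. The induction on
scales takes place in a finite-dimensional space. We need no resolvent equation,
capacity estimate, mixing time estimate or trace of the diffusion.
\item We find the profile of $u_\e$ near a saddle. The test function therefore need
not be approximately harmonic: a smoothed step across a dividing surface suffices.
\item The tree structure is obtained from a maximum principle and a dimension count.
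Reversibility of the limiting chains on their closed classes is not needed.
\end{enumerate}
No result of \cite{LLS1,LLS2} is used. Beyond textbook material, we quote only the
invariance of the Gibbs measure and the inertia theorem for matrices, both stated in
Section \ref{s:setting}.

\section{Main results}

\subsection{Potential function and zero-noise dynamics}\label{s:setting}

The hypotheses are those of \cite{LLS2}. The functions $U\in C^3(\R^d)$ and
$\ell\in C^2(\R^d,\R^d)$ satisfy \eqref{drift}, and
\begin{equation}\label{growth}
\frac{U(x)}{|x|}\to\infty,\qquad \frac{x}{|x|}\cdot\nabla U(x)\to\infty,\qquad
|\nabla U(x)|-2\Delta U(x)\to\infty\qquad\text{as }|x|\to\infty .
\end{equation}
The critical points of $U$ are non-degenerate, hence finite in number. Let $\Mo$ be
the set of local minima, with $|\Mo|\ge2$, and let $\mathcal M_\star$ be the set of
global minima. A \emph{saddle} is a critical point of index one.

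Along the flow $\dot x=b(x)$, the potential decreases at rate $|\nabla U|^2$. Hence
every forward orbit, and every bounded backward orbit, converges to a critical
point. The domain of attraction of $m\in\Mo$ is an open set, denoted by $\D(m)$.

At a critical point $c$, put $\HH=\nabla^2U(c)$ and $\bA=-Db(c)$. Expanding
$\ell\cdot\nabla U=0$ to second order at $c$ gives $\ell(c)=0$ and
\begin{equation}\label{HA}
\HH y\cdot\bA y=|\HH y|^2,\qquad y\in\R^d .
\end{equation}
The inertia theorem \cite{OS} states that if $\HH$ is symmetric and
$\HH\bA+\bA^{\mathsf T}\HH$ is positive definite, then $\bA$ has no eigenvalue on the
imaginary axis, and it has as many eigenvalues with negative real part as $\HH$ has
negative eigenvalues. At a saddle $\sigma$, therefore, $\bA$ has a simple eigenvalue
$-\mu_\sigma<0$, its other eigenvalues have positive real part, and exactly two
orbits emanate from $\sigma$. The last hypothesis is the following.
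\begin{itemize}
\item[(H)] The two orbits emanating from any saddle $\sigma$ converge to local minima
$m_\sigma^+$ and $m_\sigma^-$.
\end{itemize}
We call $m_\sigma^\pm$ the \emph{ends} of $\sigma$. They may coincide. For
$m\in\Mo$, $M\subset\Mo$ and a saddle $\sigma$, set
\[
\nu(m)=\frac1{\sqrt{\det\nabla^2U(m)}},\qquad \nu(M)=\sum_{m\in M}\nu(m),\qquad
\omega(\sigma)=\frac{\mu_\sigma}{2\pi\sqrt{|\det\nabla^2U(\sigma)|}} .
\]

Let $X$ solve $dX_t=b(X_t)\,dt+\sqrt{2\e}\,dB_t$, with law $\PP_x$ when $X_0=x$.
For small $\e$ this process does not explode, and $e^{-U/\e}dx$ is a finite invariant
measure \cite[Section 2]{LS1}. The bounded classical solution of \eqref{pde} is
$u_\e(t,x)=\EE_x[u_0(X_t)]$.

\subsection{Tree structure}\label{s:tree}

We recall the construction of \cite[Section 4]{LLS2}. For disjoint
$M,M'\subset\Mo$, let $\Theta(M,M')$ be the infimum, over continuous paths from $M$
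to $M'$, of the maximum of $U$ along the path, with $\Theta(M,\varnothing)=\infty$.
If $U$ takes a single value $U(M)$ on $M$, put
\[
\widetilde M=\{m\in\Mo\setminus M:U(m)\le U(M)\},\qquad
\Xi(M)=\Theta(M,\widetilde M)-U(M).
\]
Two minima are \emph{linked below $H$} if they are equal, or if they are joined by a
finite sequence of minima in which consecutive terms are the two ends of a saddle
$\sigma$ with $U(\sigma)<H$. Let $\mathcal S(M,M')$ be the set of saddles $\sigma$
with
\[
U(\sigma)=\Theta(M,\widetilde M)=\Theta(M,M')
\]
that have an end in $M'$ and an end linked below $U(\sigma)$ to a point of $M$.

Start with $\V^{(1)}=\{\{m\}:m\in\Mo\}$ and $\N^{(1)}=\varnothing$. Given a partition
$\St^{(p)}=\V^{(p)}\cup\N^{(p)}$ of $\Mo$, put
\[
d^{(p)}=\min_{M\in\V^{(p)}}\Xi(M),\qquad \theta^{(p)}_\e=e^{d^{(p)}/\e}.
\]
Let $\widehat{\mathbf y}^{(p)}$ be the Markov chain on $\St^{(p)}$ whose rates, for
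$M\ne M'$, are
\begin{equation}\label{rates}
\widehat r^{(p)}(M,M')=
\begin{cases}
\displaystyle\frac{\mathbf 1\{\Xi(M)=d^{(p)}\}}{\nu(M)}
\sum_{\sigma\in\mathcal S(M,M')}\omega(\sigma), & M\in\V^{(p)},\\[3ex]
\displaystyle\sum_{M''\in\St^{(p-1)},\ M''\subset M'}\widehat r^{(p-1)}(M,M''),
& M\in\N^{(p)}.
\end{cases}
\end{equation}
Let $\mathbf y^{(p)}$ be its trace on $\V^{(p)}$, obtained by deleting the time spent
in $\N^{(p)}$. Denote the generator of $\mathbf y^{(p)}$ by $\fL^{(p)}$ and its
transition probabilities by $p^{(p)}_t$.

Each closed irreducible class of $\mathbf y^{(p)}$ gives one element of
$\V^{(p+1)}$, namely the union of its states. Adding the transient states of
$\mathbf y^{(p)}$ to $\N^{(p)}$ gives $\N^{(p+1)}$. The number of scales $\fq$ is the
first $p$ for which $\mathbf y^{(p)}$ has only one closed irreducible class.
Proposition \ref{p:tree} shows that all of this is well defined. We set
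$\theta^{(0)}_\e=1$ and $d^{(\fq+1)}=\theta^{(\fq+1)}_\e=\infty$.

For $1\le p\le\fq+1$, $m\in\Mo$ and $M\in\V^{(p)}$, let $\fa^{(p-1)}(m,M)$ be the
probability that $\widehat{\mathbf y}^{(p)}$, started from the state containing $m$,
enters $\V^{(p)}$ at $M$. For $f\colon\Mo\to\R$ and $F\colon\V^{(p)}\to\R$, define
\[
\Pi_pf(M)=\sum_{m\in M}\frac{\nu(m)}{\nu(M)}f(m),\qquad
\cA_pF(m)=\sum_{M\in\V^{(p)}}\fa^{(p-1)}(m,M)F(M).
\]
Since $\cA_pF=F(M)$ on each $M\in\V^{(p)}$, the map $\Pi_p\cA_p$ is the identity.

\subsection{Multi-scale structure of parabolic equations}

The following is \cite[Theorem 2.6]{LLS2}, with the convergence made locally uniform.

\begin{thm}\label{main}
Let $u_0$ be bounded and continuous, let $m\in\Mo$, and let $1\le p\le\fq$.
\begin{itemize}
\item[(a)] Uniformly for $(t,x)$ in compact subsets of $(0,\infty)\times\D(m)$,
\[
\lim_{\e\to0}u_\e(t\theta^{(p)}_\e,x)=\sum_{M,M'\in\V^{(p)}}\fa^{(p-1)}(m,M)\,
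p^{(p)}_t(M,M')\sum_{m'\in M'}\frac{\nu(m')}{\nu(M')}\,u_0(m').
\]
\item[(b)] If $\theta^{(p-1)}_\e\prec\varrho_\e\prec\theta^{(p)}_\e$, then uniformly
for $x$ in compact subsets of $\D(m)$,
\[
\lim_{\e\to0}u_\e(\varrho_\e,x)=\sum_{M\in\V^{(p)}}\fa^{(p-1)}(m,M)
\sum_{m'\in M}\frac{\nu(m')}{\nu(M)}\,u_0(m').
\]
\item[(c)] If $\varrho_\e\succ\theta^{(\fq)}_\e$, then uniformly for $x$ in compact
subsets of $\R^d$,
\[
\lim_{\e\to0}u_\e(\varrho_\e,x)=\sum_{m'\in\mathcal M_\star}
\frac{\nu(m')}{\nu(\mathcal M_\star)}\,u_0(m').
\]
\end{itemize}
\end{thm}

The limits in (a) and (b) are $\cA_pe^{t\fL^{(p)}}\Pi_pu_0(m)$ and
$\cA_p\Pi_pu_0(m)$, respectively.

The other two main results of \cite{LLS2}, Theorems 2.14 and 3.1 there, follow
directly. For each $m\in\Mo$ fix any compact neighborhood $\cE(m)\subset\D(m)$ of
$m$, and put $\cE(M)=\bigcup_{m\in M}\cE(m)$.

\begin{cor}\label{cor}
Let $1\le p\le\fq$ and $m\in\Mo$. The following limits hold uniformly for $x$ in
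compact subsets of $\D(m)$.
\begin{enumerate}
\item For $\lambda>0$ and $F\colon\V^{(p)}\to\R$, put
$G=\sum_MF(M)\mathbf 1_{\cE(M)}$. The bounded solution of
$(\lambda-\theta^{(p)}_\e\Le)\phi_\e=G$ satisfies
$\phi_\e(x)\to\cA_p(\lambda-\fL^{(p)})^{-1}F(m)$.
\item If $t_{j,\e}\to t_j$ with $0=t_0<t_1<\dots<t_n$, and
$M_1,\dots,M_n\in\V^{(p)}$, then
\[
\PP_x\big[X_{t_{j,\e}\theta^{(p)}_\e}\in\cE(M_j),\ 1\le j\le n\big]\to
\sum_{M_0'\in\V^{(p)}}\fa^{(p-1)}(m,M_0')\,p^{(p)}_{t_1}(M_0',M_1)
\prod_{j=2}^np^{(p)}_{t_j-t_{j-1}}(M_{j-1},M_j).
\]
\end{enumerate}
\end{cor}

\section{Structure of the proof}\label{s:structure}

\subsection{Wells and fluxes}

A \emph{well} of height $H=H(W)\in\R\cup\{\infty\}$ is a connected component $W$ of
$\{U<H\}$. In particular, $\R^d$ is a well. The \emph{bottom} $M(W)\subset\Mo$ is the
set of points where $U|_W$ is minimal, and the \emph{depth} is
$D(W)=H(W)-U(M(W))$. Any two wells are nested or disjoint.

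A \emph{gate} of $W$ is a saddle $\sigma$ with $U(\sigma)=H(W)$ that has exactly one
end in $W$. We call that end $m^\tin_\sigma$ and the other one $m^\tout_\sigma$. Only
finitely many wells have gates. The \emph{flux} of $f\colon\Mo\to\R$ into $W$ is
\[
J_Wf=\sum_{\sigma\text{ gate of }W}\omega(\sigma)
\big[f(m^\tout_\sigma)-f(m^\tin_\sigma)\big].
\]
Let $\W_p$ be the set of wells of depth $d^{(p)}$, and let
\[
E_p=\{f\in\R^{\Mo}:J_Wf=0\text{ for every well $W$ with }D(W)<d^{(p)}\}.
\]

\subsection{Three propositions}

The first proposition expresses the tree structure in terms of fluxes. It does not
involve $\e$.

\begin{prop}\label{p:tree}
The construction of Section \ref{s:tree} is well defined, $\fq$ is finite, and
$0<d^{(1)}<\dots<d^{(\fq)}<\infty$. Moreover:
\begin{enumerate}
\item For $p\le\fq+1$, the map $W\mapsto M(W)$ is a bijection from $\W_p$ onto
$\V^{(p)}$, and the range of $\cA_p$ is $E_p$. In particular
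$\V^{(\fq+1)}=\{\mathcal M_\star\}$ and $E_1=\R^{\Mo}$.
\item For $p\le\fq$, $W\in\W_p$ and $M=M(W)$, we have
$\nu(M)\,\fL^{(p)}F(M)=J_W\cA_pF$.
\item For $p\le\fq$, we have $E_{p+1}=\cA_p(\ker\fL^{(p)})$.
\end{enumerate}
\end{prop}

The second reduces $u_\e$ to its values at the minima. Let $\tau$ be the hitting time
of $\cE(\Mo)$, and put
\[
T_\e=\e^{-2},\qquad f_\e(t)=u_\e(t,\cdot)|_{\Mo},\qquad
h_\e(x,m)=\PP_x[X_\tau\in\cE(m)].
\]

\begin{prop}\label{p:flat}
We have $\sum_mh_\e(x,m)=1$ for small $\e$, and the following hold.
\begin{enumerate}
\item Uniformly for $t\ge T_\e$ and $x$ in compact subsets of $\R^d$,
\[
u_\e(t,x)=\sum_{m\in\Mo}h_\e(x,m)\,f_\e(t)(m)+o(1).
\]
\item $h_\e(\cdot,m)\to1$ uniformly on compact subsets of $\D(m)$.
\item If $1\prec\varrho_\e\le T_\e$, then $u_\e(\varrho_\e,\cdot)\to u_0(m)$
uniformly on compact subsets of $\D(m)$.
\end{enumerate}
\end{prop}

The third is the balance law.

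\begin{prop}\label{p:flux}
Let $W$ be a well with bottom $M$. There are $C^1$ functions
$I_{W,\e}\colon[T_\e,\infty)\to\R$ such that, uniformly for $t\ge T_\e$,
\begin{align}
I_{W,\e}(t)&=\sum_{m\in M}\frac{\nu(m)}{\nu(M)}f_\e(t)(m)+o(1),\label{mass}\\
e^{D(W)/\e}\,I_{W,\e}'(t)&=\frac{J_Wf_\e(t)}{\nu(M)}+o(1)
\qquad\text{if }W\ne\R^d.\label{flux}
\end{align}
If $W=\R^d$, then $I_{W,\e}$ is constant.
\end{prop}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{p:flat}(3), part (b) holds when $\varrho_\e\le T_\e$, and
$f_\e(T_\e)\to u_0|_{\Mo}$. We may therefore consider only times $t\ge T_\e$. By
Proposition \ref{p:flat}(1) and (2), it suffices to find the limits of $f_\e$. We
prove the following by induction on $p\le\fq+1$:
\begin{equation}\label{ind}
\sup_{t\ge s_\e}\operatorname{dist}(f_\e(t),E_p)\to0\qquad
\text{whenever $s_\e\ge T_\e$ and $s_\e\succ\theta^{(p-1)}_\e$.}
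\end{equation}
For $p=1$ there is nothing to prove. Assume \eqref{ind} for some $p$, and write
$\theta=\theta^{(p)}_\e$ and $\fL=\fL^{(p)}$. Define $F_\e(t)\colon\V^{(p)}\to\R$ by
$F_\e(t)(M(W))=I_{W,\e}(t)$ for $W\in\W_p$. By \eqref{mass}, $F_\e=\Pi_pf_\e+o(1)$.
Since $\cA_p\Pi_p$ is the identity on $E_p$, the hypothesis \eqref{ind} gives
\begin{equation}\label{slave}
f_\e(t)=\cA_pF_\e(t)+o(1)\qquad\text{uniformly for }t\ge s_\e .
\end{equation}

\emph{Before the scale $\theta$.} The vector $f_\e$ is bounded by $\|u_0\|_\infty$.
Hence Proposition \ref{p:flux} gives $|F_\e'|\le C/\theta$ if $p\le\fq$, and
$F_\e'=0$ if $p=\fq+1$. It follows that
\begin{equation}\label{frozen}
F_\e(\varrho_\e)=F_\e(T_\e)+o(1)=\Pi_pu_0+o(1)\qquad
\text{if }T_\e\le\varrho_\e\prec\theta .
\end{equation}
Together with \eqref{slave} for $s_\e=\varrho_\e$, this proves (b) if $p\le\fq$ and
(c) if $p=\fq+1$.

\emph{On the scale $\theta$.} Let $p\le\fq$ and take $s_\e=\e\theta$. By
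\eqref{flux}, \eqref{slave} and Proposition \ref{p:tree}(2), we have
$\theta F_\e'(t)=\fL F_\e(t)+o(1)$ uniformly for $t\ge\e\theta$. Duhamel's formula
yields
\begin{equation}\label{duhamel}
F_\e(t+S\theta)=e^{S\fL}F_\e(t)+o(1),
\end{equation}
uniformly for $t\ge\e\theta$ and $S$ in bounded subsets of $[0,\infty)$. Taking
$t=\e\theta$ and using \eqref{frozen} and \eqref{slave}, we obtain (a).

\emph{After the scale $\theta$.} Let $s_\e'\succ\theta$. For each fixed $S$,
\eqref{duhamel} gives $F_\e(t)=e^{S\fL}F_\e(t-S\theta)+o(1)$ uniformly for
$t\ge s_\e'$. As $S\to\infty$, the matrix $e^{S\fL}$ converges to a projection onto
$\ker\fL$, because $\fL$ generates a finite Markov chain. Since $F_\e$ is bounded,
$\sup_{t\ge s'_\e}\operatorname{dist}(F_\e(t),\ker\fL)\to0$. By \eqref{slave} and
Proposition \ref{p:tree}(3), this gives \eqref{ind} for $p+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
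The function $G$ is constant near each minimum. It therefore lies between two bounded
continuous functions that agree with it on $\Mo$. Hence Theorem \ref{main}(a) holds
for $\EE_x[G(X_{t\theta^{(p)}_\e})]$, and $\Pi_pG=F$. Assertion (1) follows by
dominated convergence in
$\phi_\e(x)=\int_0^\infty e^{-\lambda t}\EE_x[G(X_{t\theta^{(p)}_\e})]\,dt$.
Taking for $F$ the indicator of $M_1$ gives (2) for $n=1$. The general case follows
from the Markov property, since the convergence is uniform on each $\cE(m')$ and
$\fa^{(p-1)}(m',M_j)=1$ for $m'\in M_j$.
\end{proof}

\subsection{Organization of the article}

Sections \ref{s:prooftree}, \ref{s:flat} and \ref{s:flux} prove Propositions
\ref{p:tree}, \ref{p:flat} and \ref{p:flux}, in that order. Appendix \ref{app}
contains two lemmas on the landscape of $U$ and depends only on Section
\ref{s:setting} and the definitions above.

\section{Analysis of the tree structure}\label{s:prooftree}

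A \emph{cluster} of height $H<\infty$ is the family of all wells of height $H$
contained in one connected component of $\{U\le H\}$. By Lemma \ref{l:cluster}, the
wells of a cluster and their gates form a connected graph, and
\begin{equation}\label{sum}
\sum_{W\text{ in a cluster}}J_W=0 .
\end{equation}

The following facts are immediate from the definitions, for a well $W$ with bottom
$M$.
\begin{itemize}
\item[(W1)] $\Xi(M)\ge D(W)$, and $M$ is the bottom of a well of depth $h$ for every
$h\in[D(W),\Xi(M)]$.
\item[(W2)] If $0<h\le D(W)$, then $M$ is the union of the bottoms of some wells of
depth $h$ contained in $W$.
\item[(W3)] Distinct wells of the same depth have disjoint bottoms.
\end{itemize}
Every singleton $\{m\}\subset\Mo$ is a bottom, and $\Xi(\{m\})<\infty$ if $m$ is a
highest local minimum. Let $0<d_1<\dots<d_q$ be the finite values of $\Xi$ on
bottoms, and put $d_{q+1}=\infty$. In this section, $\W_p$ and $E_p$ are defined with
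$d_p$ in place of $d^{(p)}$. We shall see that $d^{(p)}=d_p$ and $\fq=q$.

\subsection{Preliminary results}

We say that $f\colon\Mo\to\R$ is constant on $W$ if it is constant on $W\cap\Mo$.

\begin{lem}\label{l:max}
Let $1\le p\le q+1$ and $f\in E_p$.
\begin{enumerate}
\item The function $f$ is constant on every well of depth at most $d_p$.
\item If $f$ vanishes on the bottom of every well in $\W_p$, then $f=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We show that $f$ is constant on $W$, for $D(W)\le d_p$ in case (1) and for every well
in case (2). This suffices, since $\R^d$ is a well. We use induction on the number of
minima in $W$.

If there are at least two, Lemma \ref{l:cluster}(3) gives a cluster $W_1,\dots,W_k$
inside $W$, with $k\ge2$ and height less than $H(W)$, that contains all of them. By
induction, $f$ equals a constant $c_i$ on $W_i$. If $D(W_i)<d_p$, then
\[
0=J_{W_i}f=\sum_{j\ne i}\omega_{ij}(c_j-c_i),
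\]
where $\omega_{ij}$ is the total weight of the gates between $W_i$ and $W_j$. In case
(1) this applies to every $i$. In case (2), if $D(W_i)\ge d_p$, then $c_i=0$ by (W2).
In both cases, $c$ is harmonic at every vertex where it is not zero. The graph is
connected, so a positive maximum or a negative minimum of $c$ spreads to all
vertices. Hence $c$ is constant.
\end{proof}

\begin{lem}\label{l:redundant}
If $D(W)<\Xi(M(W))$ and $J_{W'}f=0$ for all wells $W'$ with $D(W')<D(W)$, then
$J_Wf=0$. Consequently, for $1\le p\le q$,
\[
E_{p+1}=\{f\in E_p:J_Wf=0\text{ for all }W\in\W_p\}.
\]
\end{lem}

\begin{proof}
Put $M=M(W)$. Since $H(W)<\Theta(M,\widetilde M)$, no well in the cluster of $W$
meets $\widetilde M$. The other wells of this cluster are thus strictly shallower
than $W$, and \eqref{sum} gives the first assertion. It follows that a well of least
depth with $J_Wf\neq0$, if there is one, has $D(W)=\Xi(M(W))\in\{d_1,\dots,d_q\}$.
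This gives the second assertion.
\end{proof}

The same argument shows that $E_1=\R^{\Mo}$.

\begin{lem}\label{l:gates}
Let $W$ be a well with bottom $M$ and $D(W)=\Xi(M)<\infty$. Let $M'$ be a bottom
disjoint from $M$. Then $\mathcal S(M,M')$ is the set of gates of $W$ with
$m^\tout_\sigma\in M'$.
\end{lem}

\begin{proof}
Put $H=H(W)=\Theta(M,\widetilde M)$. Suppose first that $M'=M(W')$ meets $W$. We
cannot have $W\subset W'$, for then a point of $M'\cap W$ would belong to $M$. Hence
$M'\subset W'\subset W$ and $\Theta(M,M')<H$, so both sets are empty.

Suppose now that $M'\cap W=\varnothing$, so that $\Theta(M,M')\ge H$. By Lemma
\ref{l:cluster}(4), a minimum is linked below $H$ to a point of $M$ exactly when it
lies in $W$. Thus every element of $\mathcal S(M,M')$ is a gate with
$m^\tout_\sigma\in M'$. Conversely, such a gate gives a path from $M$ to $M'$ in
$\{U\le H\}$. Then $\Theta(M,M')=H$, and the gate belongs to $\mathcal S(M,M')$.
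\end{proof}

\subsection{Proof of Proposition \ref{p:tree}}

We prove the following statement by induction on $p\le q+1$.
\begin{itemize}
\item[$(\mathfrak T_p)$] The family $\St^{(p)}$ is a partition of $\Mo$ into bottoms,
$\V^{(p)}=\{M(W):W\in\W_p\}$, the chain $\widehat{\mathbf y}^{(p)}$ reaches
$\V^{(p)}$ almost surely from every state, and the range of $\cA_p$ is $E_p$.
\end{itemize}
By (W1), every singleton is the bottom of a well of depth $d_1$. By (W3), there are no
other wells of this depth. Since $\cA_1$ is the identity and $E_1=\R^{\Mo}$, the
statement $(\mathfrak T_1)$ holds. Assume $(\mathfrak T_p)$ for some $p\le q$.

\smallskip
\emph{Step 1: the generator.} By (W1), $\Xi\ge d_p$ on $\V^{(p)}$, and every bottom
with $\Xi=d_p$ belongs to $\V^{(p)}$. Hence $d^{(p)}=d_p$.

Let $F\colon\V^{(p)}\to\R$ and $f=\cA_pF\in E_p$. The function $f$ is constant on each
element of $\St^{(p)}$. Let $W\in\W_p$ and $M=M(W)$. After a jump of
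$\widehat{\mathbf y}^{(p)}$ from $M$ to $M'$, the trace moves to the point at which the
chain next enters $\V^{(p)}$. Therefore
\[
\fL^{(p)}F(M)=\sum_{M'\in\St^{(p)}\setminus\{M\}}\widehat r^{(p)}(M,M')\,[f(M')-f(M)].
\]
If $\Xi(M)=d_p$, then \eqref{rates} and Lemma \ref{l:gates} give
\[
\nu(M)\fL^{(p)}F(M)=\sum_{\sigma\text{ gate of }W}\omega(\sigma)
\big[f(m^\tout_\sigma)-f(M)\big]=J_Wf ,
\]
because $f$ is constant on $W$ by Lemma \ref{l:max}(1). If $\Xi(M)>d_p$, then
$\fL^{(p)}F(M)=0$ by \eqref{rates}, and $J_Wf=0$ by Lemma \ref{l:redundant}. This
proves assertion (2). Assertion (3) follows from it and from Lemma
\ref{l:redundant}.

\smallskip
\emph{Step 2: the closed classes.} Let $W'\in\W_{p+1}$ and $M'=M(W')$. Put
$\mathscr R(M')=\{M\in\V^{(p)}:M\subset M'\}$. By (W2), the union of this family is
$M'$.

The wells of height $U(M')+d_p$ contained in $W'$ form a union of clusters. Their
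depths are at most $d_p$, and the bottoms of those of depth $d_p$ are the elements of
$\mathscr R(M')$. The shallower ones carry no flux of $\cA_pF\in E_p$. So \eqref{sum}
and Step 1 give
\[
\sum_{M\in\mathscr R(M')}\nu(M)\,\fL^{(p)}F(M)=0\qquad\text{for all }F.
\]
Thus $\mathscr R(M')$ is the support of a stationary measure of $\mathbf y^{(p)}$, and
hence a nonempty union of closed irreducible classes. By (W3), these supports are
disjoint as $W'$ ranges over $\W_{p+1}$.

On the other hand, the number of closed irreducible classes is $\dim\ker\fL^{(p)}$.
This equals $\dim E_{p+1}$, by assertion (3) and the injectivity of $\cA_p$. By Lemma
\ref{l:max}, an element of $E_{p+1}$ is constant on each well in $\W_{p+1}$ and is
determined by these constants. So there are at most $|\W_{p+1}|$ classes. We conclude
that the sets $\mathscr R(M')$ are exactly the closed irreducible classes. Hence
$\V^{(p+1)}=\{M(W'):W'\in\W_{p+1}\}$, and $\St^{(p+1)}$ is a partition into bottoms.

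\smallskip
\emph{Step 3: the next extension.} The chain $\widehat{\mathbf y}^{(p)}$ reaches the
union of these classes almost surely, because its trace does. Stop it there and
collapse each class to a point. By \eqref{rates}, the result is
$\widehat{\mathbf y}^{(p+1)}$ stopped on $\V^{(p+1)}$. The strong Markov property now
gives $\fa^{(p)}(\cdot,M')=\cA_pG_{M'}$, where $G_{M'}(M)$ is the probability that
$\mathbf y^{(p)}$, started from $M$, is absorbed in $\mathscr R(M')$. The functions
$G_{M'}$ form a basis of $\ker\fL^{(p)}$. So the range of $\cA_{p+1}$ is $E_{p+1}$,
and $(\mathfrak T_{p+1})$ holds.

\smallskip
\emph{Step 4: termination.} For $p\le q$, some $M\in\V^{(p)}$ has $\Xi(M)<\infty$, so
it does not contain $\mathcal M_\star$. By (W2) applied to $\R^d$, the elements of
$\V^{(p)}$ cover $\mathcal M_\star$. Hence $|\V^{(p)}|\ge2$. Since
$\W_{q+1}=\{\R^d\}$, we get $\V^{(q+1)}=\{\mathcal M_\star\}$ and $\fq=q$. \qed

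\begin{rem}
For $p=1$, \cite{LLS2} defines the rate from $m$ to $m'$ through the saddles of height
$U(m)+\Xi(\{m\})$ whose ends are $m$ and $m'$. By Lemma \ref{l:gates}, this agrees
with \eqref{rates}. Indeed, a well of depth $d_1$ contains only one minimum, since a
second, higher one would have $\Xi<d_1$.
\end{rem}

\section{Analysis of the parabolic equation: flatness of the solution}\label{s:flat}

From now on $\e$ is small, and $c_0$ and $C$ denote positive constants independent of
$\e$. We write $B(x,r)$ for open balls. We use the following consequence of
Gronwall's inequality: on bounded time intervals, $X$ converges in probability to the
solution of $\dot x=b(x)$, uniformly for starting points in a compact set.

\subsection{Hitting times}

\begin{lem}\label{l:hit}
There is a continuous function $V\ge0$, independent of $\e$, such that
$\EE_x[\tau]\le V(x)/\e$ for all $x$.
\end{lem}

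\begin{proof}
We modify $U$ near each critical point that is not a minimum. Place such a point at
the origin. Choose a unit vector $a\in\mathbb C^d$ with
$\bA^{\mathsf T}a=\lambda a$ and $\operatorname{Re}\lambda<0$, and put
$\psi(x)=|\sum_ja_jx_j|^2$. Then $\Delta\psi=2$, and near the origin
\[
b\cdot\nabla\psi=-2(\operatorname{Re}\lambda)\psi+O(|x|^3)\ge-C|x|^3 .
\]
Fix $K>0$ with $2K\ge\Delta U(0)+2$. For small $\delta>0$, take a smooth cutoff
$0\le\zeta\le1$, equal to $1$ near the origin and supported in $B(0,\delta)$, with
$|x||\nabla\zeta(x)|\le\delta$. It exists because $\int_0^\delta dr/r=\infty$. Then
$b\cdot\nabla(\zeta\psi)\ge-C\delta|x|^2$ with $C$ independent of $\delta$, while
$b\cdot\nabla U=-|\nabla U|^2\le-c_0|x|^2$ on $B(0,\delta)$. Fix $\delta$ with
$KC\delta<c_0$, and subtract $K\zeta\psi$ from $U$.

Doing this at each such point and adding a constant, we get a function $V\ge0$. It
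satisfies $b\cdot\nabla V<0$ away from the critical points of $U$, and
$\Delta V\le-1$ near those that are not minima. Outside a compact set,
$\Le V=-|\nabla U|^2+\e\Delta U\le-1$ by \eqref{growth}. By compactness,
$\Le V\le-\e$ on the complement of $\cE(\Mo)$ for small $\e$. Dynkin's formula
completes the proof.
\end{proof}

We use the same barrier at minima and at saddles. For a critical point $c$, put
$\Gamma=e^{(U-U(c))/2\e}$. Then
\[
\Le\Gamma=\Big(\frac{\Delta U}2-\frac{|\nabla U|^2}{4\e}\Big)\Gamma .
\]
On a small ball $B$ around $c$ we have $|\nabla U|^2\ge c_0|U-U(c)|$. Hence there is
$K_0>0$ such that
\begin{equation}\label{barrier}
\Le\Gamma\le0\ \text{ on }B\cap\{|U-U(c)|\ge K_0\e\},\qquad
\Le\Gamma\le C\ \text{ on }B .
\end{equation}

\begin{lem}\label{l:stay}
Let $\mathcal K\subset\D(m)$ be compact and let $\delta>0$. There is $T\ge0$ such that
\[
\inf_{x\in\mathcal K}\PP_x\big[X_t\in B(m,\delta)\text{ for all }t\in[T,T_\e]\big]\to1 .
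\]
If $\mathcal K=\{m\}$, one can take $T=0$.
\end{lem}

\begin{proof}
We may assume that $\delta$ is small. Let $2\eta>0$ be the minimum of $U-U(m)$ on
$\partial B(m,\delta)$, and put $O=B(m,\delta)\cap\{U<U(m)+\eta\}$. By
\eqref{barrier} and Dynkin's formula, the probability of leaving $B(m,\delta)$ before
time $T_\e$, starting in $O$, is at most
\[
e^{-\eta/\e}\big(e^{\eta/2\e}+CT_\e\big)=o(1).
\]
For large $T$, the flow at time $T$ maps $\mathcal K$ onto a compact subset of $O$.
Thus $X_T\in O$ with probability tending to $1$, and the Markov property finishes the
proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:flat}}

By Lemma \ref{l:hit}, $\tau$ is almost surely finite, so $\sum_mh_\e(x,m)=1$.
Assertion (3) follows from Lemma \ref{l:stay} and the continuity of $u_0$. For (2),
note that the orbits starting in a compact subset of $\D(m)$ enter the interior of
$\cE(m)$ within a bounded time. Meanwhile they stay at a positive distance from the
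other sets $\cE(m')$. With probability tending to $1$, so does $X$.

We turn to (1). First, for $x$ in a bounded set,
\begin{equation}\label{grad}
|\nabla u_\e(t,x)|\le C/\e\qquad\text{for all }t\ge1 .
\end{equation}
Indeed, $(s,y)\mapsto u_\e(t+\e s,x+\e y)$ is bounded by $\|u_0\|_\infty$ and solves
$\partial_s\phi=\Delta\phi+b(x+\e y)\cdot\nabla\phi$ on $(-1,0]\times B(0,1)$. The drift
is bounded in $C^1$, uniformly in $\e$. The interior Schauder estimate
\cite[Chapter 3]{Fri} bounds $|\nabla\phi(0,0)|$ by $C\sup|\phi|$, which is
\eqref{grad}.

Fix $m\in\Mo$, and let $\HH=\nabla^2U(m)$, a positive definite matrix. By \eqref{HA},
there is $\delta>0$ such that
\[
\HH(x-y)\cdot\big(b(x)-b(y)\big)\le-c_0\,(x-y)\cdot\HH(x-y),\qquad x,y\in B(m,\delta).
\]
Drive two copies $X^x$ and $X^m$ of the diffusion, started from $x\in\cE(m)$ and from
$m$, by the same Brownian motion. Their difference $Z$ solves
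$\dot Z=b(X^x)-b(X^m)$. By Lemma \ref{l:stay}, with probability tending to $1$ both
copies stay in $B(m,\delta)$ during $[T,1/\e]$. On that event $Z\cdot\HH Z$ decays
exponentially, so $|Z_{1/\e}|\le Ce^{-c_0/\e}$. The Markov property at time $1/\e$ and
\eqref{grad} give
\begin{equation}\label{space}
u_\e(t,x)=u_\e(t,m)+o(1)\qquad\text{uniformly for }x\in\cE(m),\ t\ge T_\e/2 .
\end{equation}

Next, let $t\ge T_\e$ and $0\le s\le T_\e/2$. By Lemma \ref{l:stay} with
$\mathcal K=\{m\}$ and by \eqref{space}, uniformly in $t$ and $s$,
\begin{equation}\label{time}
u_\e(t,m)=\EE_m[u_\e(t-s,X_s)]=u_\e(t-s,m)+o(1).
\end{equation}
Finally, $\PP_x[\tau>T_\e/2]\le2\e V(x)$ by Lemma \ref{l:hit}. The strong Markov
property gives
\[
u_\e(t,x)=\EE_x\big[u_\e(t-\tau,X_\tau)\,\mathbf 1\{\tau\le T_\e/2\}\big]+o(1),
\]
uniformly for $t\ge T_\e$ and $x$ in compact sets. By \eqref{space} and \eqref{time},
we may replace $u_\e(t-\tau,X_\tau)$ by $u_\e(t,m)$ on the event
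$\{X_\tau\in\cE(m)\}$. This proves (1). \qed

\section{Analysis of the parabolic equation: the balance law}\label{s:flux}

\subsection{Neighborhoods of saddle points}

We use the vectors $v,w,z$ and the sets $\mathcal C^\pm$ that Section \ref{a:saddle}
attaches to a saddle $\sigma$. In particular, $v$ is a unit vector with
$\bA^{\mathsf T}v=-\mu v$, where $\mu=\mu_\sigma$. Let $\Phi$ be the standard normal
distribution function.

\begin{lem}\label{l:profile}
Let $\sigma$ be a saddle with distinct ends. For every $y\in\R^d$,
\[
h_\e(\sigma+\sqrt\e\,y,\,m^\pm_\sigma)\to\Phi(\pm\sqrt\mu\;v\cdot y).
\]
\end{lem}

\begin{proof}
Assume that $\sigma=0$ and $U(\sigma)=0$. Take $r$ so small that Lemma \ref{l:cone}
and \eqref{barrier} hold on $\overline{B(0,r)}$ and that this ball does not meet
$\cE(\Mo)$. Put
\[
G^\pm=\{x\in B(0,r):U(x)<-K_0\e,\ \pm v\cdot x>0\}.
\]
The process leaves $G^\pm$ either at the level $U=-K_0\e$ or through
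$\mathcal C^\pm\cap\partial B(0,r)$. The latter is a compact subset of
$\D(m^\pm_\sigma)$, by Lemma \ref{l:cone}. Until the exit time, $\Gamma(X_t)$ is a
supermartingale. Let $K>K_0$ and start from $x\in G^\pm$ with $U(x)\le-K\e$. The first
kind of exit then has probability at most $e^{-(K-K_0)/2}$. By Proposition
\ref{p:flat}(2), uniformly over such $x$,
\begin{equation}\label{down}
h_\e(x,m^\pm_\sigma)\ge1-e^{-(K-K_0)/2}-o(1).
\end{equation}

Now start from $\sqrt\e\,y$. We have $\e^{-1/2}b(\sqrt\e\,\cdot)\to-\bA\,\cdot$ locally
uniformly. By Gronwall's inequality, $X/\sqrt\e$ converges in probability, uniformly on
bounded time intervals, to the solution of
\[
dY_t=-\bA Y_t\,dt+\sqrt2\,dB_t,\qquad Y_0=y.
\]
The Markov property at a fixed time $T$ and \eqref{down} give
\begin{equation}\label{liminf}
\liminf_{\e\to0}h_\e(\sqrt\e\,y,m^\pm_\sigma)\ge\big(1-e^{-(K-K_0)/2}\big)\,
\PP\big[\tfrac12Y_T\cdot\HH Y_T<-K,\ \pm v\cdot Y_T>0\big].
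\end{equation}
The process $\xi_t=v\cdot Y_t$ solves $d\xi_t=\mu\xi_t\,dt+\sqrt2\,v\cdot dB_t$. Hence
$e^{-\mu T}\xi_T$ converges almost surely to a normal variable $N$ with mean
$v\cdot y$ and variance $1/\mu$. The remainder $Y_T-\xi_Tw$ is a stable
Ornstein--Uhlenbeck process in $v^\perp$, so it is bounded in probability. Thus
$e^{-\mu T}Y_T\to Nw$ in probability.

Since $w\cdot\HH w<0$, the probability in \eqref{liminf} tends to
$\PP[\pm N>0]=\Phi(\pm\sqrt\mu\,v\cdot y)$ as $T\to\infty$. Let $K\to\infty$. The two
resulting lower bounds add up to $1$, so both are limits.
\end{proof}

\subsection{Construction of the test function}

Fix a well $W$ of finite height $H$. At each gate $\sigma$, choose the sign of
$v=v_\sigma$ so that $m^+_\sigma=m^\tin_\sigma$.

\begin{lem}\label{l:g}
There is a smooth function $g$, equal to $-1$ outside a bounded set, such that
$g(x)=v_\sigma\cdot(x-\sigma)$ near each gate $\sigma$ of $W$. At every point of
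$\{U\le H\}$ other than these gates, $g>0$ if the point is in $\overline W$, and $g<0$
otherwise.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the closure of $\{U\le H\}\setminus\overline W$. By Lemma
\ref{l:cluster}(1), $\mathcal Z\cap\overline W$ is the set of gates, and
$v_\sigma\cdot(x-\sigma)$ has the required sign on small disjoint balls $B(\sigma,r)$
around them. Let $O_+$ be a bounded open neighborhood of the compact set
$\overline W\setminus\bigcup_\sigma B(\sigma,r)$ that avoids $\mathcal Z$ and the balls
$\overline{B(\sigma,r/2)}$. Let $O_-$ be the complement of
$\overline W\cup\bigcup_\sigma\overline{B(\sigma,r/2)}$.

The sets $B(\sigma,r)$, $O_+$ and $O_-$ cover $\R^d$. Glue the functions
$v_\sigma\cdot(x-\sigma)$, $1$ and $-1$ by a partition of unity subordinate to this
cover. The sign conditions are preserved by convex combinations.
\end{proof}

Fix a smooth function $\chi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$
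on $[1,\infty)$. The test function is
\[
Q_\e=\chi(g/\sqrt\e).
\]
It has compact support. For the well $W=\R^d$ we take $Q_\e=1$.

\subsection{Proof of Proposition \ref{p:flux}}

Define
\[
I_{W,\e}(t)=\frac{e^{U(M)/\e}}{(2\pi\e)^{d/2}\,\nu(M)}
\int_{\R^d}Q_\e(x)\,u_\e(t,x)\,e^{-U(x)/\e}\,dx .
\]
If $W=\R^d$, this is constant in $t$ by the invariance of $e^{-U/\e}dx$.

If $W\ne\R^d$, the set $\{g\ge0\}$ is compact and contained in
$\overline W\cup\{U>H\}$. So $U$ attains its minimum on this set exactly at $M$. The
same is true on $\{g\ge-\delta\}$ for some $\delta>0$, and this set contains the
support of $Q_\e$ for small $\e$. For every well, $Q_\e=1$ on a fixed neighborhood of
$M$, and $u_\e(t,\cdot)$ is flat near each point of $M$ by \eqref{space}. Laplace's
method now gives \eqref{mass}. When $W=\R^d$, the tail of the integral is negligible
because $e^{-U}$ is integrable.

It remains to prove \eqref{flux}. By \eqref{drift},
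$e^{-U/\e}\Le u=\nabla\cdot\big(e^{-U/\e}(\e\nabla u-u\,\ell)\big)$. Integrating by
parts,
\begin{equation}\label{ibp}
\frac d{dt}\int Q_\e\,u_\e\,e^{-U/\e}dx=\int u_\e\,(\Le^*Q_\e)\,e^{-U/\e}dx,\qquad
\Le^*=\e\Delta-(\nabla U-\ell)\cdot\nabla .
\end{equation}
We must show that the right-hand side equals
$(2\pi\e)^{d/2}e^{-H/\e}\,[J_Wf_\e(t)+o(1)]$.

The function $\Le^*Q_\e$ is $O(\e^{-1/2})$ and is supported in $\{|g|\le\sqrt\e\}$. On
the compact set $\{g=0\}$ we have $U>H$, except at the gates. Fix a small $\rho>0$.
Outside the balls $B(\sigma,\rho)$ around the gates, we then have $U\ge H+\eta$ on the
support of $\Le^*Q_\e$, for some $\eta>0$ and all small $\e$. This region is
negligible.

In $B(\sigma,\rho)$, write $x=\sigma+\sqrt\e\,y$ and $y=\xi z+y'$, where
$\xi=v\cdot y$ and $y'\in v^\perp$. Then $dx=\e^{d/2}d\xi\,dy'$ and $Q_\e=\chi(\xi)$.
The linear part of $\nabla U-\ell$ at $\sigma$ is $2\HH-\bA$, and
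$v\cdot(2\HH-\bA)y=-\mu\xi+2v\cdot\HH y'$. Using also \eqref{split}, we get for fixed $y$
\[
\Le^*Q_\e\to\chi''(\xi)+(\mu\xi-2v\cdot\HH y')\,\chi'(\xi),\qquad
\frac{U-H}\e\to-\frac{\mu\xi^2}2+\frac{y'\cdot\HH y'}2 .
\]
The integrand vanishes unless $|\xi|\le1$. On that slab,
$|\Le^*Q_\e|\le C(1+|y|)$. Moreover $(U-H)/\e\ge c_0|y|^2-C$ there if $\rho$ is small,
because $\HH$ is positive definite on $v^\perp$ and the Taylor remainder is at most
$C\rho|y|^2$. So dominated convergence applies.

Put $a^\tin=f_\e(t)(m^\tin_\sigma)$ and $a^\tout=f_\e(t)(m^\tout_\sigma)$. By
Proposition \ref{p:flat}(1) and Lemma \ref{l:profile}, for fixed $y$ and uniformly for
$t\ge T_\e$,
\[
u_\e(t,\sigma+\sqrt\e\,y)=a^\tout+(a^\tin-a^\tout)\,\Phi(\sqrt\mu\,\xi)+o(1).
\]
The term $2v\cdot\HH y'$ is odd in $y'$ and integrates to zero. Also,
$(\chi''+\mu\xi\chi')e^{\mu\xi^2/2}=(\chi'e^{\mu\xi^2/2})'$. Hence the contribution of
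$B(\sigma,\rho)$ to \eqref{ibp}, divided by $\e^{d/2}e^{-H/\e}$, is
\[
\int_{v^\perp}e^{-y'\cdot\HH y'/2}dy'\int_\R
\big[a^\tout+(a^\tin-a^\tout)\Phi(\sqrt\mu\,\xi)\big]
\big(\chi'e^{\mu\xi^2/2}\big)'\,d\xi+o(1),
\]
uniformly for $t\ge T_\e$. By \eqref{split}, the first integral equals
$(2\pi)^{(d-1)/2}\sqrt{\mu/|\det\HH|}$. After an integration by parts, the second
equals
\[
(a^\tout-a^\tin)\sqrt{\frac\mu{2\pi}}\int_\R\chi'\,d\xi
=(a^\tout-a^\tin)\sqrt{\frac\mu{2\pi}} .
\]
Their product is $(2\pi)^{d/2}\,\omega(\sigma)\,(a^\tout-a^\tin)$. Summing over the
gates proves \eqref{flux}. \qed

\appendix

\section{Elementary properties of the landscape of $U$}\label{app}

\subsection{Landscape near saddle points}\label{a:saddle}

Let $\sigma$ be a saddle and $\mu=\mu_\sigma$. Choose $v$ and $w$ with
\[
\bA^{\mathsf T}v=-\mu v,\quad|v|=1,\qquad \bA w=-\mu w,\quad v\cdot w=1 .
\]
This is possible because the eigenvalue is simple. The hyperplane $v^\perp$ is
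invariant under $\bA$ and carries the remaining eigenvalues. By \eqref{HA},
$-\mu\,w\cdot\HH w=|\HH w|^2$, so $w\cdot\HH w<0$. We label the ends so that the orbit
leaving $\sigma$ in the direction $\pm w$ converges to $m^\pm_\sigma$. Changing the
sign of $v$ exchanges the labels.

Put $z=-\mu\HH^{-1}v$. Taking $y=z$ in \eqref{HA} gives $v\cdot z=1$. Thus
$(\xi,y')\mapsto y=\xi z+y'$, from $\R\times v^\perp$ to $\R^d$, preserves volume, and
$\xi=v\cdot y$. Since $\HH z=-\mu v$,
\begin{equation}\label{split}
y\cdot\HH y=-\mu\xi^2+y'\cdot\HH y' .
\end{equation}
As $\HH$ has index one, its restriction to $v^\perp$ as a quadratic form is positive
definite, with determinant $|\det\HH|/\mu$.

\begin{lem}\label{l:cone}
For small $r$, we have $U(x)>U(\sigma)$ whenever $0<|x-\sigma|\le r$ and
$v\cdot(x-\sigma)=0$. Moreover,
\[
\mathcal C^\pm:=\{x:|x-\sigma|\le r,\ U(x)\le U(\sigma),\ \pm v\cdot(x-\sigma)>0\}
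\subset\D(m^\pm_\sigma).
\]
\end{lem}

\begin{proof}
Assume that $\sigma=0$. By \eqref{split}, the first assertion holds on a closed ball
$B$ centered at $0$ that contains no other critical point. If the inclusion fails for
the plus sign and arbitrarily small $r$, there are points $x_n\to0$ outside
$\D(m^+_\sigma)$ with $U(x_n)\le U(0)$ and $v\cdot x_n>0$.

At positive times, $U<U(0)$ along the orbit of $x_n$. So this orbit neither converges
to $0$ nor meets $B\cap v^\perp$. It therefore reaches $\partial B$, first at a point
$y_n$, and the time this takes tends to infinity with $n$. Let $y$ be a limit point of
$(y_n)$. Its backward orbit stays in $B\cap\{v\cdot x\ge0\}$, and hence converges to
$0$. So $y$ lies on the orbit that leaves $0$ in the direction $+w$, and
$y\in\D(m^+_\sigma)$ by (H). This set is open, so it contains some $y_n$ and with it
$x_n$, a contradiction. The minus sign is symmetric.
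\end{proof}

\subsection{Connected components of level sets}

Every well contains a minimum, so there are finitely many wells of a given height.
Recall that a cluster is the family of wells of height $H$ in one connected component
of $\{U\le H\}$.

\begin{lem}\label{l:cluster}
Let $H\in\R$.
\begin{enumerate}
\item The closures of the wells of height $H$ cover $\{U\le H\}$, except for the minima
of height $H$, which are isolated points of this set. The closures of two distinct
such wells meet exactly at the saddles of height $H$ with one end in each. Near a gate
$\sigma$ of $W$ with $m^\tin_\sigma=m^+_\sigma$, the set $\overline W$ coincides with
$\mathcal C^+\cup\{\sigma\}$.
\item The graph whose vertices are the wells of a cluster and whose edges are their
gates is connected, and \eqref{sum} holds.
\item If a well $W$ contains at least two minima, then $W$ contains a cluster of height
less than $H(W)$, with at least two wells, that covers $W\cap\Mo$.
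\item Two distinct minima lie in the same well of height $H$ if and only if they are
linked below $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $U(x)=H$, and suppose that $x$ is not a local minimum. Then $x$ is in the
closure of $\{U<H\}$, hence in the closure of some well. If $x$ is not a saddle, the
implicit function theorem or the Morse lemma gives a neighborhood of $x$ whose
intersection with $\{U<H\}$ is connected. So this well is unique.

If $x=\sigma$ is a saddle, let $W^\pm$ be the well of height $H$ containing
$m^\pm_\sigma$. By Lemma \ref{l:cone}, the orbit of any point of $\mathcal C^\pm$ lies in
$W^\pm$ at all positive times. Hence
$\mathcal C^\pm\cup\{\sigma\}\subset\overline{W^\pm}$, and no other well comes near
$\sigma$. Points of $\mathcal C^-$ are not saddles, so they are not in $\overline{W^+}$
if $W^+\ne W^-$.

(2) By (1), the component of $\{U\le H\}$ containing the cluster is the union of the
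closures of its wells. These are finitely many closed sets with connected union, and
they meet exactly at gates. So the graph is connected. Each gate belongs to two wells
of the cluster and contributes opposite terms to their fluxes, which gives
\eqref{sum}.

(3) Let $H'$ be the largest value of $\Theta(\{m\},\{m'\})$ over distinct minima in
$W$. Then $H'<H(W)$. For every $\eta>0$, these minima lie in one component of
$\{U\le H'+\eta\}$. A decreasing intersection of compact connected sets is connected,
so they lie in one component of $\{U\le H'\}$. This component is contained in $W$ and
is not a single point. By (1), its cluster covers $W\cap\Mo$. By the choice of $H'$,
the cluster has at least two wells.

(4) On the two orbits emanating from $\sigma$ we have $U\le U(\sigma)$. So minima
linked below $H$ lie in the same well. The converse follows from (2) and (3), by
induction on the number of minima in the well.
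\end{proof}

\end{document}
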